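\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Q}{{\mathsf Q}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\rad}{\operatorname{cr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Connecting a bulk point to several boundary arcs]{Exact connection probabilities between a bulk point and several boundary arcs}
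\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the scaling limit of the probability that a bulk point is connected to an arbitrary finite union of boundary arcs in critical percolation. More generally, we compute the moments of the conformal radius of multiple $\SLE_\kappa$ for every link pattern and every $\kappa\in(0,8)$. For two arcs this proves the factorization of cluster densities in a rectangle predicted by Simmons, Kleban, Flores and Ziff.
\end{abstract}

\maketitle

\section{Introduction}

Conformal field theory predicts exact formulas for many connection probabilities in planar critical percolation. Those involving only boundary arcs are well understood. Smirnov \cite{Smi} proved Cardy's formula, and for any number of arcs the crossing probabilities are the pure partition functions of multiple $\SLE_6$ \cite{LPW,FLPW}. Less is known once a bulk point is added. Lawler, Schramm and Werner \cite{LSW} treated a single arc. Beliaev and Izyurov \cite{BI} found the density of the cluster joining an arc to a boundary point, and deduced a factorization formula for one bulk and two boundary points. Conijn \cite{Con} transferred their results to the lattice (see also \cite{Cam}), and Cai \cite{Cai} extended the factorization formula to all $\kappa\in(4,8)$.

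The function computed in \cite{BI} is a degenerate two-arc probability, in which one arc has shrunk to a point. For two arcs of positive length the answer was predicted in \cite{SZK,SK,SKFZ}. For any number of arcs, Feng and Wu \cite{FW} related such probabilities to moments of the conformal radius of multiple SLE, and showed for $\kappa\le6$ that these moments solve the radial BPZ equations; see also \cite{HW}. As far as we know, the moments have been evaluated only for a single curve (see \cite{FW}) and for level lines of the free field, where $\kappa=4$ \cite{LLW}. Here we evaluate them in general.

Put $[t]:=2\sin(t/2)$ and
$$
\cX_N:=\{\theta_1<\dots<\theta_{2N}<\theta_1+2\pi\},\qquad \Delta(\theta):=\prod_{j<k}[\theta_k-\theta_j].
$$
Indices are cyclic, with $\theta_{2N+1}=\theta_1+2\pi$. Let $\Omega$ be a bounded Jordan domain with piecewise smooth boundary, let $x_1,\dots,x_{2N}\in\partial\Omega$ be in counterclockwise order, and let $w\in\Omega$. Take a conformal map $\phi$ of $\Omega$ onto the unit disc $\D$ with $\phi(w)=0$, and write $\phi(x_j)=e^{i\theta_j}$ with $\theta\in\cX_N$. Let $\P_\delta$ be critical site percolation in $\Omega$ on the triangular lattice of mesh $\delta$, and let $\leftrightarrow$ denote connection by a black path.

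\begin{theorem}\label{ThmPerc}
Let $A=[x_2,x_3]\cup[x_4,x_5]\cup\dots\cup[x_{2N},x_1]$. Then
\begin{multline*}
\lim_{\delta\to0}\frac{\P_\delta(w\leftrightarrow A)}{\P_\delta(w\leftrightarrow\partial\Omega)}
=\Big(\frac{\Gamma(2/3)}{\Gamma(1/3)^2}\Big)^{N}\Delta(\theta)^{1/3}\\
\times\int_{\theta_1}^{\theta_2}\!du_1\cdots\int_{\theta_{2N-1}}^{\theta_{2N}}\!du_N\,
\frac{\prod_{a<b}[u_b-u_a]^{4/3}}{\prod_{a,j}|[u_a-\theta_j]|^{2/3}}
\cos\Big(\frac12\sum_a u_a-\frac14\sum_j\theta_j\Big).
\end{multline*}
\end{theorem}

By inclusion-exclusion, this also gives the probability that the cluster of $w$ touches a prescribed nonempty set of the arcs and avoids the others.

Theorem \ref{ThmPerc} comes from a result valid for all $\kappa\in(0,8)$. Throughout, $g:=4/\kappa$. A link pattern $\bar\alpha$ is a non-crossing pairing of the $2N$ points, and it cuts the disc into $N+1$ faces. A \emph{punctured pattern} $\alpha$ is a link pattern $\bar\alpha$ with one chosen face; there are $\binom{2N}{N}$ of them. We write each link of $\alpha$ as an ordered pair $(a,b)$, in such a way that the link separates the chosen face from the counterclockwise arc from $x_a$ to $x_b$.

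Let $\Q_{\bar\alpha}$ be the multiple $\SLE_\kappa$ measure in $(\D;e^{i\theta_1},\dots,e^{i\theta_{2N}})$, whose total mass is the pure partition function (see Section \ref{SecProb}). Let $r$ be the conformal radius, seen from $0$, of the component of $0$ in the complement of the curves. The sides of the curves on which $0$ lies determine a face. Define
$$
Z^\lambda_\alpha(\theta):=\int r^{-\lambda}\,\1\{0\text{ lies in the chosen face of }\alpha\}\,d\Q_{\bar\alpha}.
$$
For $\sigma\in\{\pm1\}^{2N}$ with $\sum_j\sigma_j=0$, put $q:=e^{i\pi(1-g)/2}$ and
\begin{equation}\label{defM}
M_{\sigma\alpha}:=\prod_{(a,b)\in\alpha}m_{ab}(\sigma),\qquad
m_{ab}(\sigma):=\1_{\sigma_a\ne\sigma_b}\cdot
\begin{cases}q^{\sigma_a},&a<b,\\ (qe^{i\pi s})^{\sigma_a},&a>b.\end{cases}
\end{equation}
Thus $M$ is a square matrix depending on a parameter $s$. Our main result is as follows.

\begin{theorem}\label{ThmMain}
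Let $\kappa\in(0,8)$, $N\ge1$ and $\lambda<1-\kappa/8$, and let $s$ be either root of
\begin{equation}\label{defs}
s^2=(1-g)^2+2g\lambda .
\end{equation}
Then all the $Z^\lambda_\alpha$ are finite, and for every $\sigma$
\begin{equation}\label{EqMain}
\sum_\alpha M_{\sigma\alpha}Z_\alpha^\lambda(\theta)=J_\sigma(\theta),
\end{equation}
where $J_\sigma$ is the explicit $N$-fold integral \eqref{defJ}. The zeros of $\det M$ in $s$ are isolated, and $Z^\lambda=M^{-1}J$, the singularities of the right-hand side in the stated range being removable.
\end{theorem}

The range of $\lambda$ cannot be enlarged: already for one curve, $r^{-\lambda}$ is not integrable when $\lambda\ge1-\kappa/8$ \cite{FW}. The value $s=1/2$ corresponds to
$$
\lambda_*:=\frac{(3\kappa-8)(8-\kappa)}{32\kappa},
$$
which for $\kappa\in(8/3,8)$ is the one-arm exponent of the conformal loop ensemble \cite{SSW}. In particular, the partition functions of FK-Ising interfaces conditioned on a one-arm event, constructed in \cite{FW}, become explicit.

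In Section \ref{SecProb} we derive differential equations and boundary conditions for $Z_\alpha^\lambda$, and in Section \ref{SecCG} we do the same for $J_\sigma$. In Section \ref{SecId} we prove a uniqueness lemma and deduce both theorems. The lemma needs boundary values only at collisions of two points, which spares us an analysis of all the ways in which the curves can end. In Section \ref{SecFact} we show that, in a rectangle, each cluster density is a power of the conformal radius times a function of the horizontal coordinate alone.

\section{$2N$- and $(2N+1)$-point functions}\label{SecProb}

Let $h:=(6-\kappa)/(2\kappa)=3g/4-1/2$. Let $H_D(x,y)$ be the boundary Poisson kernel of $D$, normalized to equal $|x-y|^{-2}$ in $\D$ and in $\H$. For a function $F$ on $\cX_N$ write
$$
\Lambda_jF:=\lim_{\theta_{j+1}\downarrow\theta_j}(\theta_{j+1}-\theta_j)^{2h}F(\theta),
$$
the other variables being fixed. We use the following known facts; see \cite{PW} for $\kappa\le4$, \cite{Wu} for $\kappa\le6$, and \cite{FLPW,AHSY,Zhan} for the remaining range.

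\begin{itemize}
\item[(A)] The measure $\Q_{\bar\alpha}(D;x)$ on $N$-tuples of non-crossing curves is conformally covariant with weight $h$ at each $x_j$. Its mass $\cZ_{\bar\alpha}$ is finite, positive and smooth, and $\cZ_\emptyset=1$.
\item[(B)] For any link $\{a,b\}$, the measure $\Q_{\bar\alpha}$ is obtained as follows. Take $\eta$ from $H_D(x_a,x_b)^h$ times the law of chordal $\SLE_\kappa$ from $x_a$ to $x_b$. Restrict to the event that each other link has both ends on the boundary of one component of $D\setminus\eta$. Then take the product of the measures $\Q$ in these components.
\item[(C)] $\Lambda_j\cZ_{\bar\alpha}$ equals $\cZ_{\bar\alpha\setminus\{j,j+1\}}$ if $\{j,j+1\}$ is a link, and $0$ otherwise.
\item[(D)] For $\kappa\le6$, one has $\cZ_{\bar\alpha}\le\prod_{\{a,b\}\in\bar\alpha}H_D(x_a,x_b)^h$. For $\kappa\in(4,8)$, the integral
\begin{equation}\label{chordal}
\prod_{j<k}(x_k-x_j)^{g/2}\int_{x_1}^{x_2}\!du_1\cdots\int_{x_{2N-1}}^{x_{2N}}\!du_N\,
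\frac{\prod_{a<b}(u_b-u_a)^{2g}}{\prod_{a,j}|u_a-x_j|^{g}}
\end{equation}
is a linear combination of all the $\cZ_{\bar\alpha}(\H;x)$ with positive coefficients.
\end{itemize}

We define $Z_\alpha^\lambda(D;x;w)$ for other domains and bulk points in the same way as for $(\D,0)$. It is covariant with weight $h$ at each $x_j$ and weight $\lambda$ at $w$. For $N=0$ it equals $\rad(D,w)^{-\lambda}$, where $\rad$ denotes the conformal radius.

\begin{lemma}\label{LemLimZ}
Let $\lambda\le0$. Then $Z_\alpha^\lambda$ is continuous on $\cX_N$ and $0\le Z_\alpha^\lambda\le\cZ_{\bar\alpha}$. Moreover, $\Lambda_jZ^\lambda_\alpha$ equals $Z^\lambda_{\alpha\setminus(j,j+1)}$ if $(j,j+1)\in\alpha$, and $0$ otherwise.
\end{lemma}

\begin{proof}
The inequality holds because $r\le1$. For the rest we use induction on $N$. Fix a link $\{a,b\}$. By (B),
\begin{equation}\label{cascade}
\cZ_{\bar\alpha}=H_\D(x_a,x_b)^h\,\E[Y_0],\qquad Z^\lambda_\alpha=H_\D(x_a,x_b)^h\,\E[Y].
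\end{equation}
Here $Y_0$ is the indicator of the event in (B) times the product of the functions $\cZ$ of the components of $\D\setminus\eta$. To obtain $Y$, we replace the factor of the component containing $w$ by the corresponding $Z^\lambda$. We also multiply by the indicator that $w$ is on the correct side of all links not belonging to that component, an event determined by $\eta$. Thus $0\le Y\le Y_0$.

By covariance, continuity may be checked with $x_a,x_b$ fixed, while $w$ and the other points move. Almost surely $\eta$ avoids their limiting positions. Hence the indicators are eventually constant, and $Y$ and $Y_0$ converge almost surely by the induction hypothesis and (A). By (A), $\E[Y_0]$ converges to the expectation of the limit of $Y_0$. The generalized dominated convergence theorem gives the same for $Y$.

If $\{j,j+1\}$ is not a link, then $\Lambda_jZ_\alpha^\lambda=0$ by (C). Suppose that it is a link. For $N=1$ the diameter of the curve tends to zero in probability, so $r\to1$ and the link has orientation $(j,j+1)$ with probability tending to one. For $N\ge2$ take $\{a,b\}\ne\{j,j+1\}$ and repeat the preceding argument with $Y$ and $Y_0$ multiplied by $(\theta_{j+1}-\theta_j)^{2h}$, using (C) in place of (A).
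\end{proof}

Define
$$
\cD_j:=\frac2g\partial_j^2+\sum_{l\ne j}\Big(\cot\frac{\theta_l-\theta_j}{2}\,\partial_l-\frac{2h}{[\theta_l-\theta_j]^2}\Big),
\qquad E:=\frac g8-\frac{s^2}{2g}.
$$
The radial BPZ equations are
\begin{equation}\label{BPZ}
\cD_jF=EF,\qquad j=1,\dots,2N.
\end{equation}
The next lemma is essentially due to \cite{FW} (see also \cite{HW}). We include a proof covering all faces and all $\kappa$.

\begin{lemma}\label{LemPDEZ}
For $\lambda\le0$, the function $Z^\lambda_\alpha$ is smooth and satisfies \eqref{BPZ}.
\end{lemma}

\begin{proof}
Let $k$ be the partner of $j$, and let $\eta$ in \eqref{cascade} run from $x_j$ to $x_k$. Describe it by radial Loewner maps $f_t$ with $f_t'(0)=e^t$, and stop it when it leaves a small neighborhood of $x_j$. With $Z_0=|[\theta_k-\theta_j]|^{-2h}$, we have by \cite{SW}
$$
d\theta_j=\sqrt\kappa\,dB_t+\kappa\,\partial_j\log Z_0\,dt,\qquad d\theta_l=\cot\frac{\theta_l-\theta_j}2\,dt\quad(l\ne j),
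$$
and $d\log|f_t'(x_l)|=-2[\theta_l-\theta_j]^{-2}dt$. By the domain Markov property, the conditional expectation of $Y$ at time $t$ is
$$
e^{\lambda t}\prod_{l\ne j,k}|f_t'(x_l)|^h\;\frac{Z_\alpha^\lambda}{Z_0}(\theta(t)),
$$
so this process is a martingale. The function $Z_0$ is an eigenfunction of the two-point operator $\cD_j$ with eigenvalue $g/8-(1-g)^2/(2g)=E+\lambda$. Hence, if $Z_\alpha^\lambda$ is replaced by a smooth function $\psi$, It\^o's formula gives a drift which is a positive multiple of $(\cD_j-E)\psi$.

It follows that $(\cD_j-E)\psi\ge0$ at any point where $\psi$ touches $Z^\lambda_\alpha$ from above, with the opposite inequality where it touches from below. Summing over $j$, we see that $Z_\alpha^\lambda$ is a continuous viscosity solution of the elliptic equation $\sum_j(\cD_j-E)F=0$. It is therefore smooth, and we may take $\psi=Z_\alpha^\lambda$.
\end{proof}

\section{Coulomb gas integrals}\label{SecCG}

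Integral solutions of the chordal BPZ equations were introduced into SLE theory in \cite{Dub}; for the radial equations see \cite{Zhang}. We integrate along parallel rays, as is also done in \cite{CHW}.

Given $\sigma$, let $S=\{j:\sigma_j=1\}$, and put $u_j=\theta_j+it_j$ for $j\in S$. Set
\begin{multline*}
\Phi_\sigma:=\Delta^{g/2}\,e^{is(\sum_{j\in S}u_j-\frac12\sum_l\theta_l)}\prod_{\substack{j<k\\ j,k\in S}}[u_k-u_j]^{2g}\\
\times\prod_{j\in S}\Big(\big(2\sinh\tfrac{t_j}{2}\big)^{-g}\prod_{l<j}[u_j-\theta_l]^{-g}\prod_{l>j}[\theta_l-u_j]^{-g}\Big).
\end{multline*}
Every bracket has positive real part, and we take principal powers. Define
\begin{equation}\label{defJ}
J_\sigma(\theta):=c_g^N\int_{(0,\infty)^S}\Phi_\sigma\,dt,\qquad c_g:=\frac{\Gamma(g)}{\Gamma(1-g)\Gamma(2g-1)},
\end{equation}
with $J_\emptyset=1$. For $g\ge1$ this is understood by analytic continuation. That is, in each variable we replace
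$$
\frac{1}{\Gamma(1-g)}\int_0^\infty t^{-g}f(t)\,dt\qquad\text{by}\qquad\frac{i\,\Gamma(g)}{2\pi}\int(-t)^{-g}f(t)\,dt,
$$
the last integral being taken counterclockwise over a thin Hankel contour around $[0,\infty)$. The estimate in Lemma \ref{LemBound} below shows that $J_\sigma$ converges, and is holomorphic in $(g,s)$, on the domain
\begin{equation}\label{domain}
\Re g>1/2,\qquad\Re(g+s)>0 .
\end{equation}
It is invariant under a common translation of the $\theta_j$.

\begin{lemma}\label{LemPDEJ}
$J_\sigma$ satisfies \eqref{BPZ}. Also, $\cD_j\Delta^{g/2}=\frac g8(1-4N^2)\Delta^{g/2}$.
\end{lemma}

\begin{proof}
Consider points $y_k$ with charges $e_k$, where $e_j=1$. Let $m=\sum_ke_k$ and
$$
\Psi=e^{-\frac{is}2\sum_ke_ky_k}\prod_{k<l}[y_l-y_k]^{ge_ke_l/2}.
$$
With $c_{kl}=\cot\frac{y_k-y_l}{2}$ we have $\partial_k\log\Psi=e_k\big(\frac g4\sum_{l\ne k}e_lc_{kl}-\frac{is}2\big)$. The identity $c_{jk}c_{jl}+c_{kj}c_{kl}+c_{lj}c_{lk}=-1$ then gives
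$$
\frac1\Psi\Big(\frac2g\partial_j^2+\sum_{l\ne j}c_{lj}\partial_l\Big)\Psi
=\frac g8(1-m^2)-\frac{s^2}{2g}+\sum_{l\ne j}\frac{e_l(ge_l+2g-2)}{2\,[y_l-y_j]^2}.
$$
The coefficient of $[y_l-y_j]^{-2}$ is $2h$ for $e_l=1$ and $2$ for $e_l=-2$. Taking $2N$ unit charges and $s=0$ proves the second claim. Adding charges $-2$ at the points $u_k$ makes $m=0$, and with the $u_k$ held fixed we get
$$
(\cD_j-E)\Phi_\sigma=-\sum_{k\in S}\partial_{u_k}\Big(\cot\frac{u_k-\theta_j}{2}\,\Phi_\sigma\Big).
$$
The Hankel contours in the $u$-plane can be kept fixed while $\theta$ varies slightly, and the integrand decays exponentially at their ends. So the right-hand side integrates to zero.
\end{proof}

\begin{lemma}\label{LemBound}
Let $d=\min_j(\theta_{j+1}-\theta_j)$. Each of the functions $F=J_\sigma$ and $F=\cZ_{\bar\alpha}$ satisfies
\begin{equation}\label{bound}
\Delta^{3g/2}|F|\le Cd\qquad\text{on }\cX_N.
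\end{equation}
For $J_\sigma$ this holds locally uniformly on \eqref{domain}, with $\Re g$ in place of $g$.
\end{lemma}

\begin{proof}
All brackets have bounded arguments, so we may assume that $g$ is real. Let $x_j=e^{i\theta_j}$ and $x_{jk}=|x_j-x_k|$. Let $n(j)$ be the index of a marked point nearest to $x_j$, and $\rho_j$ the angular distance to it. Fix a closest pair $\{p,p'\}$, and break ties so that $n(p)=p'$ and $n(p')=p$.

Take for the $j$th contour the circle $|t_j|=\rho_j/4$ together with both sides of the ray $t_j\ge\rho_j/4$. Put $\zeta_j=e^{iu_j}$ and $\tau_j=|\zeta_j-x_j|$. Then $c\rho_j\le\tau_j\le C$ and $|\zeta_j-x_k|\asymp\tau_j+x_{jk}$. Since $|[u-u']|=|e^{iu}-e^{iu'}|\,|e^{iu}e^{iu'}|^{-1/2}$, we obtain
\begin{equation}\label{major}
\Delta^{3g/2}|\Phi_\sigma\,dt|\le C\prod_{j<k}T_{jk}\prod_{j\in S}\tau_j^{-g}\,|\zeta_j|^{g+\Re s-1}|d\zeta_j|,
\end{equation}
where $T_{jk}=T_{kj}$ is given by
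$$
T_{jk}=x_{jk}^{2g}\cdot\begin{cases}
1,&j,k\notin S,\\
(\tau_j+x_{jk})^{-g},&j\in S,\ k\notin S,\\[2pt]
\Big(\dfrac{\max(\tau_j,\tau_k)+x_{jk}}{\min(\tau_j,\tau_k)+x_{jk}}\Big)^{g},&j,k\in S.
\end{cases}
$$
In all cases $T_{jk}\le Cx_{jk}^g$.

Group each factor $\tau_j^{-g}$ with $T_{j\,n(j)}$. If $T_{jk}$ receives one such factor, say $\tau_j^{-g}$, the product is bounded because $x_{jk}\le C\tau_j$. If it receives two, the product is at most $C(x_{jk}/\min(\tau_j,\tau_k))^{2g}$, which is also bounded. For the pair $\{p,p'\}$ the product is at most
$$
Cd^{2g}+C\sum_{j\in S\cap\{p,p'\}}(d/\tau_j)^{2g}.
$$
Since $2g>1$ and $g+\Re s>0$, the integral of \eqref{major} is at most $Cd$.

We turn to $\cZ_{\bar\alpha}$. If $\kappa\le6$, then (D) bounds $\Delta^{3g/2}\cZ_{\bar\alpha}$ by a product in which every $x_{jk}$ has exponent $1$ or $3g/2\ge1$, and \eqref{bound} follows. If $\kappa>6$, map $\D$ to $\H$, sending $0$ to $i$ and the midpoint of the largest gap to $\infty$. The marked points stay in a fixed compact set and their distances change by bounded factors. By (D) it suffices to estimate \eqref{chordal}.

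Split each interval of integration at its midpoint. Label each variable by the nearer endpoint $x_j$ of its interval, and let $\tau_j$ be its distance to $x_j$. Its distance to $x_k$ is again comparable to $\tau_j+x_{jk}$, so the integrand has the majorant \eqref{major} without the powers of $|\zeta_j|$. Since $g<1$, the integral of this majorant over $\tau_j\le\rho_j/4$ is at most a constant times its integral over $\rho_j/4\le\tau_j\le\rho_j/2$. The estimate above therefore applies.
\end{proof}

\begin{lemma}\label{LemLimJ}
Let $\hat\sigma$ be $\sigma$ with the entries $j,j+1$ deleted. Then $\Lambda_jJ_\sigma=0$ if $\sigma_j=\sigma_{j+1}$, and $\Lambda_jJ_\sigma=m_{j,j+1}(\sigma)J_{\hat\sigma}$ otherwise.
\end{lemma}

\begin{proof}
Since $[2\pi-t]=[t]$, we have
$$
J_{(\sigma_2,\dots,\sigma_{2N},\sigma_1)}(\theta_2,\dots,\theta_{2N},\theta_1+2\pi)=e^{i\pi s\sigma_1}J_\sigma(\theta).
$$
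This reduces the case $j=2N$ to the case $j<2N$, and accounts for the extra factor in \eqref{defM}. Let $j<2N$ and $\varepsilon=\theta_{j+1}-\theta_j$. By Lemma \ref{LemBound}, the functions $\varepsilon^{2h}J_\sigma$ are locally uniformly bounded on \eqref{domain}. By Vitali's theorem it is enough to treat $g\in(1/2,1)$, where no regularization is needed. The factor $\Delta^{g/2}$ contributes $\varepsilon^{g/2}$, so we need the coefficient of $\varepsilon^{1-2g}$ in the remaining integral.

{\bf Case 1:} $j,j+1\notin S$. The integral stays bounded, so the limit is $0$.

{\bf Case 2:} exactly one of $j,j+1$ is in $S$. Call its variable $t$. The region $t\ge1$ contributes $O(1)$. For $t\le1$ the integrand is at most $t^{-g}(t+\varepsilon)^{-g}$ times an integrable function of the other variables. Substitute $t=\varepsilon\tau$ and use dominated convergence, together with
$$
\int_0^\infty\tau^{-g}(1-i\sigma_j\tau)^{-g}\,d\tau=(-i\sigma_j)^{g-1}B(1-g,2g-1)=q^{\sigma_j}/c_g .
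$$
In the limit, the factors coupling the three merging points to any other point cancel, and so do their terms in the exponential. What remains is $q^{\sigma_j}J_{\hat\sigma}$.

{\bf Case 3:} $j,j+1\in S$. On the region $t_j<t_{j+1}$ we rescale $t_j$ as in Case 2. The additional factor is
$$
[u_{j+1}-u_j]^{2g}\,[u_{j+1}-\theta_j]^{-g}\,\big(2\sinh\tfrac{t_{j+1}}2\big)^{-g}.
$$
It is bounded by $C(1+t_{j+1}^{-g})$ and tends to $e^{i\pi g/2}$. So this region contributes $qe^{i\pi g/2}=i$ times a convergent integral. In the same way, the region $t_j>t_{j+1}$ contributes $q^{-1}e^{-i\pi g/2}=-i$ times the same integral. The sum is $0$.
\end{proof}

\section{Identification of the $(2N+1)$-point function}\label{SecId}

The following lemma plays the role that the uniqueness theorem of Flores and Kleban \cite{FK} plays in the chordal case. Its proof uses only the sum of the equations \eqref{BPZ}, which is a Calogero--Sutherland equation \cite{Car}.

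\begin{lemma}\label{LemUniq}
Let $s^2$ be real with $s^2<N^2g^2$. Let $F$ be a smooth translation-invariant solution of \eqref{BPZ} on $\cX_N$ which satisfies \eqref{bound}. If $\Lambda_jF=0$ for all $j$, then $F=0$.
\end{lemma}

\begin{proof}
We may assume that $F$ is real. The operator $\sum_j\cD_j$ equals $\frac2g\Delta^{-g}\dv(\Delta^g\nabla)$ plus a potential. By Lemma \ref{LemPDEJ}, the function $f=\Delta^{-g/2}F$ therefore solves
$$
\dv(\Delta^{2g}\nabla f)=\mu\Delta^{2g}f,\qquad\mu=\tfrac N2(N^2g^2-s^2)>0 .
$$
By Kato's inequality, $\dv(\Delta^{2g}\nabla|f|)\ge\mu\Delta^{2g}|f|$ in the sense of distributions.

Let $d_j=\theta_{j+1}-\theta_j$. Take a smooth nondecreasing $\chi$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The function $\chi_\varepsilon=\prod_j\chi(d_j/\varepsilon)$ has compact support in $\cX_N$ modulo translation by $2\pi$. On this support $|\nabla\log\Delta|\le C/\varepsilon$. Hence
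$$
\mu\int\Delta^{2g}|f|\chi_\varepsilon\le\int|f|\dv(\Delta^{2g}\nabla\chi_\varepsilon)
\le\frac C\varepsilon\sum_j\int_{\varepsilon\le d_j\le2\varepsilon}\frac{\Delta^{3g/2}|F|}{d_j}.
$$
In the $j$th term substitute $\theta_{j+1}=\theta_j+\varepsilon\tau$, which absorbs the factor $1/\varepsilon$. The integrand is bounded by \eqref{bound}. It tends to zero pointwise, because $3g/2-1=2h$ and $\Lambda_jF=0$. Letting $\varepsilon\to0$ gives $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
{\bf Step 1: imaginary $s$.} In this case $\lambda\le0$. We prove \eqref{EqMain} by induction on $N$, the case $N=0$ being trivial. The difference of the two sides satisfies \eqref{BPZ} by Lemmas \ref{LemPDEZ} and \ref{LemPDEJ}, and it satisfies \eqref{bound} by Lemmas \ref{LemLimZ} and \ref{LemBound}. Deleting the link $(j,j+1)$ is a bijection from the patterns that contain it onto the patterns with $N-1$ links. So Lemmas \ref{LemLimZ} and \ref{LemLimJ} and the induction hypothesis show that every $\Lambda_j$ annihilates the difference. By Lemma \ref{LemUniq} it vanishes.

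{\bf Step 2: $\det M\not\equiv0$.} Define $\sigma(\alpha)$ by putting $\sigma_a=1$ and $\sigma_b=-1$ for all $(a,b)\in\alpha$. This is a bijection, inverted by matching parentheses cyclically. The column $\alpha$ of $M$ is a Laurent polynomial in $e^{i\pi s}$, whose degree is the number of links with $a>b$. Its top coefficient equals $q^N$ in the row $\sigma(\alpha)$. The other nonzero top coefficients lie in rows obtained from $\sigma(\alpha)$ by reversing some links with $a<b$, and each such reversal increases $\sum_jj\sigma_j$. So the matrix of top coefficients is triangular with nonzero diagonal, and $\det M$ is a nonzero Laurent polynomial.

{\bf Step 3: continuation.} The vector $W(s)=M^{-1}J$ is meromorphic for $\Re s>-g$. It equals $Z^\lambda$ on the imaginary axis, so it is even in the strip $|\Re s|<g$. Off a discrete set of $s$, the limit $\Lambda_jW_\alpha$ exists by Lemma \ref{LemLimJ} and is meromorphic in $s$. Hence it is given by the rule of Lemma \ref{LemLimZ}.

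We claim that $W$ has no pole at any $s_0$ with $s_0^2\in(-\infty,g^2)$. Assume this for $N-1$ links. Suppose that $W$ has a pole at $s_0$, and let $m\ge1$ be its maximal order over all $\alpha$ and $\theta$. The leading coefficient is
$$
R_\alpha=\frac1{2\pi i}\oint(s-s_0)^{m-1}W_\alpha(s)\,ds ,
$$
with the integral over a small circle around $s_0$. It solves \eqref{BPZ} with $s=s_0$, and it satisfies \eqref{bound}. By dominated convergence and the induction hypothesis, $\Lambda_jR_\alpha=0$ for all $j$. Lemma \ref{LemUniq} gives $R=0$, a contradiction.

By \eqref{defs}, the condition $s^2<g^2$ is equivalent to $\lambda<1-\kappa/8$. Thus $W_\alpha$ is a holomorphic function of $\lambda$ near the half-line $(-\infty,1-\kappa/8)$, and it agrees with $Z^\lambda_\alpha$ for large negative $\lambda$. Now $Z_\alpha^\lambda$ is the Laplace transform of a positive measure, so by Landau's theorem it is singular at its abscissa of convergence. That abscissa is therefore at least $1-\kappa/8$, and $Z^\lambda=W$ on the whole half-line.
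\end{proof}

For the combinations that arise from boundary conditions in lattice models, there is no need to invert $M$. Given punctured patterns $\alpha$ and $\beta$, reflect $\beta$ to the outside of the disc. The links then form closed loops. Let $l(\alpha,\beta)$ be the number of loops that separate the two chosen faces, and let $k(\alpha,\beta)$ be the number of other loops. Put $\nu:=-2\cos\pi g$ and
$$
G_\beta:=\sum_\alpha\nu^{k(\alpha,\beta)}(2\cos\pi s)^{l(\alpha,\beta)}Z_\alpha^\lambda .
$$
After a cyclic relabelling, we may assume that all links $(a,b)$ of $\beta$ have $a<b$.

\begin{proposition}\label{PropG}
For $\kappa\in(4,8)$, $\lambda<1-\kappa/8$ and such a pattern $\beta$,
\begin{equation}\label{EqG}
G_\beta=c_g^N\Delta^{g/2}\int\frac{\prod_{m<n}[u_n-u_m]^{2g}}{\prod_{m,j}[u_m-\theta_j]^{g}}\;e^{is(\sum_mu_m-\frac12\sum_j\theta_j)}\,du .
\end{equation}
There is one variable for each link $(a,b)$, running from $\theta_a$ to $\theta_b$. The paths are disjoint arcs in the half-strip $\theta_1\le\Re u\le\theta_{2N}$, $\Im u\ge0$. The branch of the fraction is positive when each variable is real and just to the right of its starting point.
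\end{proposition}

\begin{proof}
Push the paths to $i\infty$, outermost first. The path of $(a,b)$ becomes the ray above $\theta_a$, with coefficient $ie^{-i\pi g/2}=q$, plus the ray above $\theta_b$, with coefficient $-ie^{i\pi g/2}=q^{-1}$. Passing over an inner link produces no further phase, since its two marked points give $e^{2\pi ig}$ and its variable gives $e^{-2\pi ig}$. So the right-hand side of \eqref{EqG} equals
$$
\sum_\sigma M_{\sigma\beta}J_\sigma=\sum_\alpha\Big(\sum_\sigma M_{\sigma\beta}M_{\sigma\alpha}\Big)Z_\alpha^\lambda .
$$
The inner sum is evaluated as in \cite{BKW}. Draw $\alpha$ above and $\beta$ below the equator of a cylinder, and read $\sigma_j=1$ as an upward arrow. The nonzero terms correspond to the orientations of the loops. A clockwise half-turn has weight $q$, a rightward crossing of the vertical line between the points $2N$ and $1$ has weight $e^{i\pi s}$, and the reversed moves have inverse weights. A contractible loop thus contributes $q^2+q^{-2}=\nu$, and a non-contractible one contributes $2\cos\pi s$.
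\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPerc}]
Here $g=2/3$, $\nu=1$, $s=1/2$ and $\lambda=5/48$. Thus $G_\beta$ is the sum of $Z_\alpha^{5/48}$ over all $\alpha$ with $l(\alpha,\beta)=0$. Colour the boundary black on $A$ and white elsewhere, so that every face has a colour. Let $\beta$ have a black chosen face. Regard black arcs on a common face of $\beta$ as connected, and let $\cC_\beta$ be the black cluster of the arcs on the chosen face. For a cluster $\cC$, let $\varrho(\cC)$ be the conformal radius of $\Omega\setminus\cC$ seen from $w$, with $\varrho(\cC)=0$ if $w\in\cC$.

We first condition on the interfaces, as in \cite{BI,FW}. They converge in law to the probability measure $\sum_{\bar\alpha}\Q_{\bar\alpha}$. Jointly with them, the loops converge to independent copies of $\mathrm{CLE}_6$ in the complementary components \cite{Smi,CN,Kar,LPW}. Let $\varrho_0$ be the limiting conformal radius of the complement of the boundary cluster in $\D$ with black boundary. By \cite{SSW} or \cite[Lemma 2.2]{BI},
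$$
\P(\varrho_0<t)\sim\tfrac{18}{5\pi}\,t^{5/48},\qquad t\to0 .
$$
Let $\alpha$ be the punctured pattern formed by the interfaces and $w$. If $l(\alpha,\beta)=0$, the boundary of the face of $w$ belongs to $\cC_\beta$. Then $|\phi'(w)|\varrho(\cC_\beta)$ converges in law to $r\varrho_0$, with independent factors. If $l(\alpha,\beta)>0$, the cluster $\cC_\beta$ does not enter that face, so any limit is at least $r$. By Theorem \ref{ThmMain}, $\P(r\le t)=o(t^{5/48})$. Dominated convergence now shows that the upper and lower limits of $\P_\delta(\varrho(\cC_\beta)<\varepsilon)$ as $\delta\to0$ are both
\begin{equation}\label{tail}
\tfrac{18}{5\pi}\big(\varepsilon|\phi'(w)|\big)^{5/48}\big(G_\beta(\theta)+o(1)\big),\qquad\varepsilon\to0 .
\end{equation}
For the cluster $\cC_\partial$ of the whole boundary, the same holds with $1$ in place of $G_\beta$.

To pass from a neighborhood of $w$ to the site itself, we use Conijn's ratio limit theorem \cite[Section 3.1]{Con}. Fix a box $B\subset\Omega$ centered at $w$. The theorem concerns increasing events $V$ with two properties. First, $V$ implies a black arm from the $\varepsilon$-box around $w$ to $\partial B$. Second, if a circuit $\gamma$ between the two boxes is black, then $V$ splits into an event outside $\gamma$ and an event inside $\gamma$, the latter being implied by $[w,w+\varepsilon/8]\leftrightarrow\gamma$. A point version of $V$ is an increasing event $V^\bullet\subset V\cap\{w\leftrightarrow\partial B\}$ which occurs whenever $\gamma$ is black, the outer event occurs and $w\leftrightarrow\gamma$. If two such events $V_1,V_2$ have the same projection to configurations in $B$, then
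$$
\lim_{\varepsilon\to0}\limsup_{\delta\to0}\Big|\frac{\P_\delta(V_1^\bullet\mid V_1)}{\P_\delta(V_2^\bullet\mid V_2)}-1\Big|=0 .
$$
We apply this to $V=\{\varrho(\cC)<\varepsilon\}$ and $V^\bullet=\{w\in\cC\}$, with $\cC=\cC_\beta$ and $\cC=\cC_\partial$. The outer event is $\gamma\subset\cC$. The inner event is that the cluster of $\gamma$ has $\varrho<\varepsilon$. The projection is the same condition for the cluster of $\partial B$, so it does not depend on $\cC$. The remaining requirements follow from the Schwarz lemma and Koebe's theorem. Together with \eqref{tail}, this gives
\begin{equation}\label{lattice}
\lim_{\delta\to0}\frac{\P_\delta(w\in\cC_\beta)}{\P_\delta(w\leftrightarrow\partial\Omega)}=G_\beta(\theta).
\end{equation}
For $\beta=\{(1,2),\dots,(2N-1,2N)\}$, the event $w\in\cC_\beta$ is $w\leftrightarrow A$. It remains to take the real part of \eqref{EqG}.
\end{proof}

\begin{rem}
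Each pattern can also be treated separately. For $\alpha$ with a black chosen face, let $\mathcal E_\alpha$ be the event that $w\leftrightarrow A$ and that the interfaces and $w$ form $\alpha$. Then $\P_\delta(w\in\cC_\beta)=\sum_\alpha\1_{l(\alpha,\beta)=0}\,\P_\delta(\mathcal E_\alpha)$. The matrix $(\1_{l(\alpha,\beta)=0})$ is block diagonal by colour, and by \cite{CP} its determinant is
$$
\prod_{m=1}^N\big(4\cos^2(\pi m/3)\big)^{\binom{2N}{N-m}}\ne0 .
$$
So \eqref{lattice} implies that $\P_\delta(\mathcal E_\alpha)/\P_\delta(w\leftrightarrow\partial\Omega)\to Z_\alpha^{5/48}(\theta)$.
\end{rem}

\section{A Factorization Formula}\label{SecFact}

In this section $N=2$, $s=1/2$ and $\lambda=\lambda_*$. Let $R$ be the rectangle with corners $x_1=0$, $x_2=L$, $x_3=L+i$, $x_4=i$. For $z=x+iy\in R$, let $\rad(z)$ be the conformal radius of $R$ seen from $z$, and let $\theta(z)$ be the corresponding angles. Three punctured patterns have a chosen face adjacent to a vertical side:
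$$
\mathsf c=\{(1,2),(3,4)\},\qquad\mathsf l=\{(1,4),(2,3)\},\qquad\mathsf r=\{(3,2),(4,1)\}.
$$
When the vertical sides are wired, they describe a cluster attached to both of them, to the left one only, and to the right one only. With $\cZ$ the sum of the two pure partition functions, define the densities
$$
P_\alpha(z):=\rad(z)^{-\lambda_*}\,\frac{Z_\alpha^{\lambda_*}}{\cZ}(\theta(z)).
$$
For a side $\Sigma$ of $R$ other than the bottom one, put
$$
I_\Sigma(x):=\int_\Sigma H_R(x,z')^{1-8/\kappa}\,|dz'|,\qquad0<x<L .
$$

\begin{theorem}\label{ThmRect}
For $\kappa\in(0,8)$ and $\alpha\in\{\mathsf c,\mathsf l,\mathsf r\}$ there is a function $\gamma_\alpha$ such that
\begin{equation}\label{EqFact}
P_\alpha(x+iy)=\rad(x+iy)^{8/\kappa-1-\lambda_*}\,\gamma_\alpha(x).
\end{equation}
For $\kappa\in(4,8)$, with the constant $K$ given by \eqref{valueK},
\begin{equation}\label{EqSides}
\nu\gamma_{\mathsf c}+\gamma_{\mathsf l}+\gamma_{\mathsf r}=KI_{\rm top},\qquad
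\gamma_{\mathsf c}+\nu\gamma_{\mathsf l}=KI_{\rm right},\qquad
\gamma_{\mathsf c}+\nu\gamma_{\mathsf r}=KI_{\rm left}.
\end{equation}
\end{theorem}

The equation in the next lemma was discovered by Simmons and Kleban \cite{SK}. We derive it from \eqref{BPZ}.

\begin{lemma}\label{LemXY}
Let $F$ be a translation-invariant solution of \eqref{BPZ} with $N=2$ and $s=1/2$. Then $U(z)=\rad(z)^{g-1}F(\theta(z))$ satisfies $\partial_x\partial_yU=0$.
\end{lemma}

\begin{proof}
Fix a point of $R$ and translate its angles so that $\sum_j\theta_j=0$. Let $\sum_je^{i\theta_j}=a+ib$. The number $e_2=\sum_{j<l}e^{i(\theta_j+\theta_l)}$ is real, so $\sum_j\sin2\theta_j=2ab$. Also
$$
p(t):=\prod_j[t-\theta_j]=2\cos2t-2a\cos t+2b\sin t+e_2 .
$$
With $k(t)=-\sin2t+a\sin t+b\cos t$ one has
$$
\tfrac12\cot\tfrac{t-t'}{2}\,\big(p(t)-p(t')\big)=-2\sin(t+t')+k(t)+k(t').
$$
At $(t,t')=(\theta_j,\theta_l)$ the left-hand side equals $\1_{j=l}\,p_j$, where $p_j:=p'(\theta_j)$. Since $\sum_l\partial_lF=0$, this gives
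$$
\sum_jp_j\partial_j^2F=-2\mathcal QF,\qquad\mathcal Q:=\sum_{j,l}\sin(\theta_j+\theta_l)\,\partial_j\partial_l .
$$
It also gives $p_j+p_l=2\sin(\theta_j+\theta_l)[\theta_j-\theta_l]^2$ for $j\ne l$. Using this and $p''(\theta_l)=p_l\sum_{j\ne l}\cot\frac{\theta_l-\theta_j}2$, we find
\begin{gather*}
\sum_{j\ne l}p_j\cot\frac{\theta_l-\theta_j}2=-2a\cos\theta_l+2b\sin\theta_l+2\sum_j\cos2\theta_j\quad\text{for each }l,\\
\sum_{j<l}\frac{p_j+p_l}{[\theta_j-\theta_l]^2}=2\Im e_2=0,\qquad\sum_jp_j=-4ab .
\end{gather*}
Put $\mathcal V=\sum_l(a\cos\theta_l-b\sin\theta_l)\partial_l$. The equation $\sum_jp_j(\cD_j-E)F=0$ becomes
\begin{equation}\label{reduced}
2\mathcal QF+g\mathcal VF=2gabE\,F .
\end{equation}

The map $\D\to R$ is $z(w)=\int_0^w\prod_j(1-ve^{-i\theta_j})^{-1/2}dv$, up to a translation, a dilation and a rotation by a multiple of $\pi/2$. None of these affects the claim. We have
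$$
w=z-\tfrac14(a-ib)z^2+O(z^3),\qquad\theta_j(z)=\theta_j+2\arg(1-we^{-i\theta_j}).
$$
Using $p(\theta_j)=0$, we get at $z=0$
$$
\partial_x\theta_j=2\sin\theta_j,\qquad\partial_y\theta_j=-2\cos\theta_j,\qquad\partial_x\partial_y\theta_j=-a\cos\theta_j+b\sin\theta_j+e_2 .
$$
Similarly, $\ell=\log\rad=\log\big((1-|w|^2)|z'(w)|\big)$ has $\ell_x=a/2$, $\ell_y=b/2$ and $\ell_{xy}=2\ell_x\ell_y$. Hence $F_{xy}=-2\mathcal QF-\mathcal VF$ and $\mathcal VF=-\ell_xF_y-\ell_yF_x$, and \eqref{reduced} reads
$$
F_{xy}=(1-g)(\ell_xF_y+\ell_yF_x)-(g^2-4s^2)\,\ell_x\ell_yF .
$$
Substituting $F=e^{(1-g)\ell}U$ gives $U_{xy}=(4s^2-1)\ell_x\ell_yU=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRect}]
Let $f:\H\to R$ be conformal with $f(v_j)=x_j$, where $v_1<\dots<v_4$ are finite. Put $\Pi(u)=\prod_j(u-v_j)$ and $V=\prod_{j<k}(v_k-v_j)$, so that $|f'|=C_R|\Pi|^{-1/2}$ for a constant $C_R$. If $z=f(w)$, then $\rad(z)=2C_R|\Pi(w)|^{-1/2}\Im w$. Covariance shows that $\cZ(\theta(z))$ is a constant multiple of $\rad(z)^{-4h}=\rad(z)^{2-3g}$. So \eqref{EqFact} says that $\rad^{g-1}Z_\alpha^{\lambda_*}$, or equivalently $\rad^{1-2g}Z_\alpha^{\lambda_*}/\cZ$, does not depend on $y$.

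Suppose first that $\kappa\in(4,8)$. Counting loops gives
\begin{equation}\label{gram}
G_{\mathsf c}=\nu(\nu Z_{\mathsf c}+Z_{\mathsf l}+Z_{\mathsf r}),\qquad G_{\mathsf l}=\nu(Z_{\mathsf c}+\nu Z_{\mathsf l}),\qquad G_{\mathsf r}=\nu(Z_{\mathsf c}+\nu Z_{\mathsf r}).
\end{equation}
By reflection symmetry it is enough to study $G_\beta$ for $\beta\in\{\mathsf c,\mathsf l\}$. Transport \eqref{EqG} to $\H$ by the map $u\mapsto(u-w)/(u-\bar w)$. Up to a constant phase,
\begin{multline}\label{halfplane}
\frac{G_\beta}{\cZ}(\theta(z))=\frac{c_g^2V^{g/2}}{\cZ(\H;v)}\,\frac{|\Pi(w)|^{3/2-g}}{\Pi(w)^{1/2}}\\
\times\iint(u_2-u_1)^{2g}\prod_{m=1,2}\frac{(u_m-w)^{g-1/2}(u_m-\bar w)^{g-3/2}}{\Pi(u_m)^{g}}\,du_1du_2 .
\end{multline}
For $\beta=\mathsf c$ the paths are $[v_1,v_2]$ and $[v_3,v_4]$. For $\beta=\mathsf l$, the variable $u_1$ goes from $v_1$ to $v_4$ passing below $w$, and $u_2\in[v_2,v_3]$.

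In both cases \eqref{halfplane} extends smoothly in $w$ across $\mathbb R\setminus[v_1,v_4]$, which corresponds to the left side of $R$ less one point. Let $U=\rad^{1-2g}G_\beta/\cZ$. Near the open left side, $\rad(z)/x$ is smooth and positive. So $x^{2g-1}U_y$ is smooth up to $x=0$, for all $y\in(0,1)$ but one. By Lemma \ref{LemXY}, $U_y$ does not depend on $x$. Since $0<2g-1<1$, we conclude that $U_y=0$.

We evaluate $U$ by taking $w=\xi+i\varepsilon$ with $\xi\in(v_1,v_2)$ and letting $\varepsilon\to0$. The path of $u_1$ can be taken real near $\xi$. For a smooth compactly supported $\psi$, splitting into even and odd parts gives
$$
\int\psi(t)\,(t-i\varepsilon)(t^2+\varepsilon^2)^{g-3/2}dt=\mathrm{const}-i\psi(0)B(\tfrac12,1-g)\,\varepsilon^{2g-1}+O(\varepsilon).
$$
We apply this with $t=u_1-\xi$. All other factors in \eqref{halfplane}, and the rest of the integral, are smooth in $\varepsilon$. The constant term of \eqref{halfplane} must vanish, because $U$ stays bounded. Since $G_\beta\ge0$, we obtain
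$$
\frac{G_\beta}{\cZ}\sim\frac{c_g^2V^{g/2}B(\frac12,1-g)}{\cZ(\H;v)}\,\varepsilon^{2g-1}|\Pi(\xi)|^{1-2g}\int_{f^{-1}(\Sigma)}\frac{|u-\xi|^{4g-2}}{|\Pi(u)|^{g}}\,du ,
$$
where $\Sigma$ is the top side for $\beta=\mathsf c$ and the right side for $\beta=\mathsf l$. The last integral equals $C_R^{1-4g}|\Pi(\xi)|^{g-1/2}I_\Sigma(f(\xi))$. Moreover $c_gB(\frac12,1-g)=2^{1-2g}\nu$ and $\rad\sim2C_R|\Pi(\xi)|^{-1/2}\varepsilon$. Therefore $U=\nu KI_\Sigma$, where
\begin{equation}\label{valueK}
K=4^{1-2g}\,c_g\,\frac{V^{g/2}\,C_R^{2-6g}}{\cZ(\H;v)} .
\end{equation}

The system \eqref{gram} has determinant $\nu^4(\nu^2-2)$, so \eqref{EqFact} follows for $\kappa\in(4,8)\setminus\{16/3\}$. By Theorem \ref{ThmMain}, the vector $Z^{\lambda_*}$ is the mean of $M^{-1}J$ over a small circle around $s=1/2$ on which $\det M\ne0$. The same circle serves for all nearby $g$, so $Z^{\lambda_*}$ is real-analytic in $g\in(1/2,\infty)$. Hence \eqref{EqFact} holds for all $\kappa\in(0,8)$. Finally, \eqref{EqSides} follows from \eqref{gram} and $U=\nu KI_\Sigma$.
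\end{proof}

\begin{rem}
By \eqref{EqFact}, the ratio $P_{\mathsf c}^2/\big((P_{\mathsf c}+P_{\mathsf l})(P_{\mathsf c}+P_{\mathsf r})\big)$ does not depend on $y$ in any rectangle. This was observed numerically for percolation in \cite{SZK}, and predicted for general $\kappa$ in \cite{SK,SKFZ}, where the densities are written in terms of Appell functions.
\end{rem}

\begin{rem}
For percolation, $\nu=\cZ=1$ and the theorem gives
$$
P_{\mathsf c}(z)=K\rad(z)^{11/48}\,\big(I_{\rm left}+I_{\rm right}-I_{\rm top}\big)(x).
$$
The main theorem of \cite{BI} concerns the half-strip $L=\infty$. There $\rad(z)=\frac2\pi(\sinh^{-2}\pi x+\sin^{-2}\pi y)^{-1/2}$, and $\rad^{11/48}$ is, up to a constant, the factor with exponent $11/96$ in their formula.
\end{rem}

\end{document}
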